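\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\allowdisplaybreaks

\begin{document}

\title[1D Navier-Stokes equations with Chapman--Enskog viscosity]{Global large solutions of non-heat conductive compressible Navier-Stokes equations in 1D with Chapman--Enskog viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 1D full compressible Navier-Stokes equations without heat conduction on a bounded interval, for an ideal gas whose viscosity depends on the temperature. For $\mu=\theta^\alpha$ with any $0<\alpha\le\frac{\gamma}{\gamma-1}$, and for a general class of laws containing these, we prove that all $H^1$ data with positive density and temperature generate a unique global strong solution. The density and the temperature are bounded above and below uniformly in time, and the solution converges exponentially in $H^1$ to a rest state of constant pressure. No smallness is imposed on the data, on $\alpha$, or on $\gamma-1$. For $\gamma\le\frac53$, the result covers all the Chapman--Enskog exponents, from hard spheres to the Coulomb potential.
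\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compressible Navier-Stokes equations}
A viscous ideal gas which moves in one dimension and does not conduct heat is governed by
\begin{align}
\rho_t+(\rho u)_x&=0,\label{E1}\\
\rho(u_t+uu_x)-(\mu(\theta)u_x)_x+p_x&=0,\label{E2}\\
c_v\rho(\theta_t+u\theta_x)+pu_x&=\mu(\theta)u_x^2.\label{E3}
\end{align}
The unknowns are the density $\rho$, the velocity $u$, and the absolute temperature $\theta$. The pressure is $p=R\rho\theta$, the constants $R$ and $c_v$ are positive, and $\gamma=1+R/c_v$.

According to kinetic theory, the viscosity of a dilute gas is a function of the temperature. For the intermolecular potential $r^{-n}$, the Chapman--Enskog expansion \cite{CC} gives
\begin{equation}\label{CE}
\mu(\theta)=\bar\mu\theta^\alpha,\qquad \alpha=\frac12+\frac2n,
\end{equation}
with a constant $\bar\mu>0$. Thus $\alpha=\frac12$ for hard spheres, $\alpha=1$ for Maxwellian molecules, and, up to a logarithm, $\alpha=\frac52$ for the Coulomb potential.

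For constant viscosity, the large data theory is well developed. With heat conduction, global well-posedness goes back to Kazhikhov--Shelukhin \cite{KS}; see Li--Liang \cite{LL} for the large time behavior, and Jenssen--Karper \cite{JK}, Pan--Zhang \cite{PZ}, and Huang--Shi \cite{HS} for temperature dependent conductivity. Without heat conduction, small solutions were studied by Liu--Zeng \cite{LZ}. Large solutions were constructed by Li--Xin \cite{LX} on the line and by Li \cite{Li} on an interval, with vacuum allowed. The vanishing conductivity limit was recently justified by Gonin-Joubert \cite{GJ}.

These large data results rest on one identity: for constant $\mu$, the viscous stress $\mu u_x$ is the material derivative of $-\mu\log\rho$, so the momentum equation can be integrated along particle paths. A similar identity holds if $\mu=\mu(\rho)$; for the resulting barotropic theory, see Constantin--Drivas--Nguyen--Pasqualotto \cite{CDNP}, Burtea--Haspot \cite{BH}, and Kang--Vasseur \cite{KV}.

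The identity is lost if $\mu$ depends on $\theta$, and the results in the literature then involve a small parameter. For the heat conductive system, Liu--Yang--Zhao--Zou \cite{LYZZ} assume that $\gamma-1$ is small. Wang--Zhao \cite{WZhao}, Sun--Zhang--Zhao \cite{SZZ}, and most recently Wang--Zhang \cite{WZhang} assume that $\alpha$ is small in terms of the data, which excludes the exponents in (\ref{CE}). Without heat conduction, Duan--Xin--Zhu \cite{DXZ} obtained local solutions in 3D for power law viscosities. We also mention the works of Dafermos--Hsiao \cite{DH} and Tzavaras \cite{Tz} on adiabatic shearing of incompressible fluids. In that model the density is constant and there is no pressure, and global solutions are obtained under structural conditions on the viscosity.

In this paper we prove that (\ref{E1})--(\ref{E3}) is globally well-posed for arbitrarily large data with the viscosity (\ref{CE}), and we determine the large time behavior. To our knowledge, global existence for this system with large data was not known for any $\alpha>0$.

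\subsection{The Lagrangian coordinates and main result}
Let the gas occupy a bounded interval with fixed ends. Denote by $\eta(y,t)$ the position of the particle that has mass $y$ to its left, and put $J=\eta_y$, which is the specific volume. We write $v$, $\pi$, and again $\theta$ for the velocity, the pressure, and the temperature as functions of $(y,t)$. After a rescaling, which does not affect the assumptions below, the total mass, the length of the interval, and $c_v$ are equal to one. Then $R=\gamma-1$, and the system becomes
\begin{equation}\label{EQ}
J_t=v_y,\qquad v_t=G_y,\qquad \theta_t=Gv_y,
\end{equation}
for $y\in(0,1)$, where the effective viscous flux $G$ is given by
\begin{equation}\label{G}
G=\mu(\theta)\frac{v_y}{J}-\pi,\qquad \pi=\frac{R\theta}{J}.
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{IBC}
v(0,t)=v(1,t)=0,\qquad (J,v,\theta)|_{t=0}=(J_0,v_0,\theta_0),
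\end{equation}
with $\int_0^1J_0\,dy=1$. The total energy is $E_0=\int_0^1(\theta_0+\frac12v_0^2)dy$.

We assume that $\mu\in C^2((0,\infty))$ is positive and nondecreasing, and that
\begin{gather}
\liminf_{\theta\to0}\ \theta^{-\frac{\gamma}{\gamma-1}}\mu(\theta)>0,\label{H1}\\
0<\liminf_{\theta\to\infty}\frac{\theta\mu'(\theta)}{\mu(\theta)}\le\limsup_{\theta\to\infty}\frac{\theta\mu'(\theta)}{\mu(\theta)}<\infty.\label{H2}
\end{gather}
Function spaces are taken over $(0,1)$, and $\|\cdot\|_q$ is the $L^q$ norm.

\begin{theorem}\label{thm}
Let $\gamma>1$ and let $\mu$ be as above; for instance, $\mu=\bar\mu\theta^\alpha$ with $0<\alpha\le\frac\gamma{\gamma-1}$. Assume that $J_0,\theta_0\in H^1$ are positive on $[0,1]$ and that $v_0\in H^1_0$.

(i) Problem (\ref{EQ})--(\ref{IBC}) has a unique global solution such that
\begin{equation}\label{REG}
\begin{gathered}
0<J,\theta\in C([0,T];H^1),\quad J_t\in L^2(0,T;H^1),\quad \theta_t\in L^{\frac43}(0,T;H^1),\\
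v\in C([0,T];H_0^1)\cap L^2(0,T;H^2),\quad v_t\in L^2(0,T;L^2),
\end{gathered}
\end{equation}
for every $T\in(0,\infty)$.

(ii) There are a positive function $J_\infty\in H^1$ and positive constants $c$ and $C$, depending on $\gamma$, $\mu$, and the initial data, such that
$$
c\le J,\theta\le C,\qquad \|(J-J_\infty,\,v,\,\theta-E_0J_\infty)(t)\|_{H^1}\le Ce^{-ct},
$$
for all $t\ge0$. In particular, the pressure converges to the constant $(\gamma-1)E_0$.
\end{theorem}

\begin{remark}
If $\gamma\le\frac53$, then $\frac\gamma{\gamma-1}\ge\frac52$, so the theorem covers (\ref{CE}) for all $1\le n\le\infty$. It also covers Sutherland's law $\mu=\bar\mu\theta^{3/2}/(\theta+\theta_S)$ if $\gamma\le3$, and $\mu=1+\theta^\alpha$ for all $\alpha>0$ and $\gamma>1$.
\end{remark}

\begin{remark}
Assumption (\ref{H1}) is used only to bound $\theta$ from below. For $\mu=\bar\mu\theta^\alpha$ with $\alpha>\frac\gamma{\gamma-1}$, the proof shows that the solution continues as long as $\theta$ stays away from zero; we do not know whether this can fail. Along an isentrope, $\theta^\alpha$ is a multiple of $\rho^a$ with $a=\alpha(\gamma-1)$, so our restriction reads $a\le\gamma$, as in the barotropic theory \cite{BH,KV}. Initial vacuum and positive heat conductivity are not treated here.
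\end{remark}

As in \cite{Li}, the decisive estimate is an $L^2$ estimate on $G$. When $\mu'>0$, it contains a new term which is quartic in $G$, has the wrong sign, and scales like the dissipation. No diffusion of $\theta$ is available to control it. We proceed in three steps.

First, the entropy increases along each particle path. Together with the monotonicity of $\mu$, this yields a comparison argument that replaces the Kazhikhov--Shelukhin representation formula, and it leads to lower bounds for $\theta$, $J$, and $\pi$.

Second, $z=JG/\mu$ solves an equation of Fokker--Planck type, from which we derive $L^1$ estimates. Suppose that the solution breaks down at time $T$. Call a particle $y_0$ \emph{cold} if $\int_0^TG^2(y_0,t)dt<\infty$, and \emph{hot} otherwise. We show that the averages of $\theta$ around a cold particle are bounded at all scales. A concentration of $z$ at such a particle would heat its neighbors without bound, so it cannot occur.

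Third, we absorb the quartic term by a Hardy inequality in time. The required smallness comes from the absence of concentration at the cold particles, and from the size of the temperature at the hot ones.

Section \ref{SecLow} contains the first step, and Section \ref{SecGlo} the other two. Part (ii) of the theorem is proved in Section \ref{SecLar}. The letters $c$ and $C$ stand for positive constants that may depend on $\gamma$, $\mu$, and the initial data. We write $\mu$ for $\mu(\theta)$.

\section{Local well-posedness and uniform lower bounds}\label{SecLow}

The following local result is proved in the appendix.

\begin{proposition}\label{PropLocal}
Let the data be as in Theorem \ref{thm}, with $\|(J_0,v_0,\theta_0)\|_{H^1}\le M_0$ and $J_0,\theta_0\ge M_0^{-1}$. Then (\ref{EQ})--(\ref{IBC}) has a unique solution in the class (\ref{REG}), for some $T>0$ depending only on $M_0$, $\gamma$, and $\mu$.
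\end{proposition}

From now on, $(J,v,\theta)$ is the solution on its maximal interval $[0,\Tm)$. Locally in time, $G$ and $v_y$ belong to $C_tL^2\cap L^2_tH^1\subset L^4_tL^\infty$. The equations for $J$ and $\theta$ hold as ordinary differential equations for every fixed $y$. In this section, $c$ and $C$ do not depend on time.

Define
$$
\alpha(\xi)=\frac{\xi\mu'(\xi)}{\mu(\xi)},\qquad \Lambda(\xi)=\int_1^\xi\frac{\mu(\zeta)}\zeta d\zeta .
$$
By (\ref{H2}), there is $\delta\in(0,1)$ such that
\begin{equation}\label{MU}
0\le\alpha(\xi)\le C,\quad \mu(\xi)\ge c\xi^\delta,\quad \mu(\lambda\xi)\le\lambda^C\mu(\xi),\quad \Lambda(\xi)\le C\mu(\xi),
\end{equation}
for $\lambda\ge1$ and $\xi\geq\xi_0>0$, where $c$ and $C$ depend on $\xi_0$.

We begin with the energy and the entropy $s=\log\theta+R\log J$. The function $e^{s/\gamma}$ used below is one of Harten's entropies \cite{Ha}.

\begin{proposition}\label{PropBasic}
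One has $\int_0^1J\,dy=1$, $\int_0^1(\theta+\frac12v^2)dy=E_0$, and
\begin{equation}\label{ENT}
s_t=\frac{\mu v_y^2}{J\theta}\ge0,\qquad \theta J^R\ge c,\qquad \int_0^1e^{s/\gamma}dy\le E_0^{1/\gamma}.
\end{equation}
The function $D(t)=\int_0^1e^{s/\gamma}s_t\,dy$ satisfies $\int_0^{\Tm}D\,dt\le C$. Moreover, there is a compact set $\mathcal K\subset(0,\infty)^2$ such that, at each time, $(J,\theta)\in\mathcal K$ on a set of measure at least $\frac12$.
\end{proposition}

\begin{proof}
The conservation laws and the formula for $s_t$ follow from (\ref{EQ})--(\ref{IBC}), and then $\theta J^R=e^s\ge c$. The H\"older inequality bounds the integral of $e^{s/\gamma}=\theta^{1/\gamma}J^{1-1/\gamma}$. The time derivative of this integral is $D/\gamma$, so $D$ is integrable. By the Chebyshev inequality, $J\le4$ and $\theta\le4E_0$ on a set of measure at least $\frac12$. Together with $\theta J^R\ge c$, these inequalities define $\mathcal K$.
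\end{proof}

Next we estimate the time integral of $G$, using the potential of Kazhikhov--Shelukhin \cite{KS}. We average it only over particles whose state lies in a compact set, so that the form of $\mu$ plays no role.

\begin{proposition}\label{PropImp}
There are positive constants $k$ and $K$ such that
$$
-K-K(t-\tau)\le\int_\tau^tG(y,t')dt'\le K-k(t-\tau),
$$
for all $y\in[0,1]$ and $0\le\tau\le t<\Tm$.
\end{proposition}

\begin{proof}
Let $\phi=\int_0^tG\,dt'+\int_0^yv_0\,d\xi$. Then $\phi_t=G$ and $\phi_y=v$, so the oscillation of $\phi(\cdot,t)$ is at most $\sqrt{2E_0}$. Take $0\le\chi\in C_c^1((0,\infty)^2)$ with $\chi=1$ on $\mathcal K$, and set
$$
\omega=\frac{\chi(J,\theta)}{\int_0^1\chi(J,\theta)dy},\qquad \bar\phi(t)=\int_0^1\omega\phi\,dy.
$$
The denominator is at least $\frac12$, and $|\phi-\bar\phi|\le\sqrt{2E_0}$. Where $(J,\theta)\in\operatorname{supp}\chi$, we have $c\le\pi\le C$, $|v_y|\le C\sqrt{s_t}$, and $|\theta_t|=|\theta s_t-\pi v_y|\le C(s_t+\sqrt{s_t})$. Since $\|s_t\|_1\le CD$ and $\int_0^1\omega_t\,dy=0$, it follows that
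$$
\left|\bar\phi'+\int_0^1\omega\pi\,dy\right|=\left|\int_0^1\left(\omega\frac{\mu v_y}J+\omega_t(\phi-\bar\phi)\right)dy\right|\le C(D+\sqrt D).
$$
As $c\le\int_0^1\omega\pi\,dy\le C$, the Young inequality gives $-C-CD\le\bar\phi'\le-k+CD$ for some $k>0$. It remains to integrate over $(\tau,t)$.
\end{proof}

The lower bounds will be derived from the identities
\begin{equation}\label{ODE}
\theta_t=\frac{JG(G+\pi)}\mu,\qquad \partial_t\Lambda(\theta)=RG+\frac{JG^2}{\theta}=\mu s_t-R(G+\pi).
\end{equation}
By the first one, $\theta_t<0$ only if $-\pi<G<0$. Hence the negative part of $\theta_t$ satisfies
\begin{equation}\label{COOL}
(\theta_t)_-\le\frac{R\theta}{\mu}\min\{|G|,\pi\}.
\end{equation}

\begin{proposition}\label{PropLow}
On $[0,1]\times[0,\Tm)$, one has $\theta\ge c$, $J\ge c$, and $\pi\ge c$. In particular, $J\le C\theta$.
\end{proposition}

\begin{proof}
We fix $y$ and omit it from the notation.

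\emph{Step 1: the temperature.} By (\ref{ENT}), $\pi\le C\theta^{\gamma/(\gamma-1)}$. Therefore (\ref{H1}) and (\ref{COOL}) give
\begin{equation}\label{EXP}
\theta_t\ge-C\theta\qquad\mbox{whenever }\theta\le1.
\end{equation}
Let $t_*=(K+1)/k$ and $0<\eps<\min\{1,\min\theta_0\}$. Suppose that $\theta(\tau)=\eps$ and that $\theta\le\eps$ on $[\tau,\tau+t_*]$. By Proposition \ref{PropImp}, the integral of $G$ over this interval is at most $-1$, so that of $G^2$ is at least $1/t_*$. Also $J/\theta\ge c/\eps$ there. Hence, by (\ref{ODE}),
$$
0\ge\Lambda(\theta(\tau+t_*))-\Lambda(\eps)\ge-RK(1+t_*)+\frac c{\eps t_*}.
$$
We fix $\eps$ so small that this is impossible. Then every excursion of $\theta$ below $\eps$ lasts at most $t_*$, and (\ref{EXP}) yields $\theta\ge\underline\theta:=\eps e^{-Ct_*}$.

\emph{Step 2: a comparison argument.} Put $\underline\mu=\mu(\underline\theta)$. Let $\tau<t$, $K'\ge0$, and $I(t')=\int_\tau^{t'}(G+\pi)dt''$. We claim that
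\begin{align}
I\ge-K'\ \mbox{on }[\tau,t]\quad&\Longrightarrow\quad J(t)\ge e^{-K'/\underline\mu}J(\tau),\label{C1}\\
I\le K'\ \mbox{on }[\tau,t]\quad&\Longrightarrow\quad J(t)\le e^{K'/\underline\mu}J(\tau).\label{C2}
\end{align}
In the definition of $\Lambda$, replace $\mu$ by $\underline\mu$ on $(0,\underline\theta)$; this does not change $\Lambda(\theta)$. Then $\ell=\log\Lambda^{-1}$ is defined on $\mathbb R$ and is concave, with $0<\ell'\le1/\underline\mu$ and $\ell'(\Lambda(\theta))=1/\mu$. By (\ref{ODE}), the functions $\Lambda_\pm=\Lambda(\theta)+R(I\pm K')$ satisfy $\partial_t\Lambda_\pm=\mu s_t\ge0$.

If $I\ge-K'$, then $\Lambda_+\ge\Lambda(\theta)$, and so $\partial_t\ell(\Lambda_+)\le s_t$ by concavity. Thus
$$
\log\theta(t)\le\ell(\Lambda_+(t))\le\log\theta(\tau)+\frac{RK'}{\underline\mu}+s(t)-s(\tau),
$$
which is (\ref{C1}). If $I\le K'$, then $\Lambda_-\le\Lambda(\theta)$ and $\partial_t\ell(\Lambda_-)\ge s_t$. Thus
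$$
\log\theta(t)\ge\ell(\Lambda_-(t))\ge\log\theta(\tau)-\frac{RK'}{\underline\mu}+s(t)-s(\tau),
$$
which is (\ref{C2}).

\emph{Step 3: the volume and the pressure.} Let $\eps_1=\min\{\min J_0,R\underline\theta/K\}$. If $J(\tau)=\eps_1$ and $J\le\eps_1$ on $[\tau,t]$, then $\pi\ge K$ there, so $I\ge-K$ by Proposition \ref{PropImp}. Hence $J\ge\eps_1e^{-K/\underline\mu}$ at all times.

Let $\eps_2=\min\{\min\pi(\cdot,0),k\}$. If $\pi(\tau)=\eps_2$ and $\pi\le\eps_2$ on $[\tau,t]$, then $I\le K$. Since $\pi=Re^sJ^{-\gamma}$ and $s$ is nondecreasing, (\ref{C2}) gives $\pi\ge\eps_2e^{-\gamma K/\underline\mu}$ at all times.
\end{proof}

We may now use (\ref{MU}) with $\xi=\theta$. The next statement says that $J$ and $\theta$ are almost nondecreasing on bounded time intervals.

\begin{corollary}\label{CorMon}
For every $T>0$, there is a constant $C_T$ such that
$$
J(y,\tau)\le C_TJ(y,t),\quad \theta(y,\tau)\le C_T\theta(y,t),\quad \int_\tau^tG^2(y,t')dt'\le C_T(\theta\mu)(y,t),
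$$
whenever $0\le\tau\le t<\Tm$ and $t-\tau\le T$.
\end{corollary}

\begin{proof}
The first inequality is (\ref{C1}) with $K'=K(1+T)$. By (\ref{ODE}) and Proposition \ref{PropImp},
$$
\Lambda(\theta(\tau))+\int_\tau^t\frac{JG^2}\theta dt'\le\Lambda(\theta(t))+RK(1+T).
$$
Since $\ell$ is increasing and Lipschitz, this implies the second inequality. The third follows from the same display, because $J/\theta\ge c/(C_T\theta(t))$ on $[\tau,t]$ and $-C\le\Lambda(\theta)\le C\mu$.
\end{proof}

\section{Global well-posedness}\label{SecGlo}

We extend $J$ and $\theta$ evenly, and $v$ oddly, across $y=0$ and $y=1$. This gives a $2$-periodic solution of (\ref{EQ}) on $\mathbb R$, with the same local regularity and with $G$ even. The main quantity of this section is
\begin{equation}\label{Z}
z=\frac{JG}\mu=v_y-\frac{R\theta}\mu .
\end{equation}
It has the same sign as $G$, and it satisfies
\begin{equation}\label{EQZ}
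z_t-G_{yy}=g,\qquad g:=R(\alpha(\theta)-1)\frac{\theta_t}\mu .
\end{equation}
We also record that
\begin{equation}\label{COMP}
\left(\frac J\mu\right)_t=\frac{v_y}\mu-\alpha(\theta)\frac{J\theta_t}{\mu\theta}=\frac{v_y}\mu-\alpha(\theta)\frac{zv_y}{\theta}.
\end{equation}

\subsection{$L^1$ estimates}

\begin{proposition}\label{PropL1}
Let $0\le t_0<t_1<\Tm$ and $t_1-t_0\le T$. The distribution $\nu:=|z|_t-|G|_{yy}$ is a Radon measure on $\mathbb R\times(t_0,t_1)$, with $\nu\le|g|$. Moreover,
$$
\sup_{t_0\le t\le t_1}\|z\|_1+\sup_y\int_{t_0}^{t_1}|G|dt+\int_{t_0}^{t_1}\!\!\int_0^1\frac{|\theta_t|}\mu dydt+|\nu|\big([0,2]\times(t_0,t_1)\big)\le C,
$$
where $C$ depends on $T$ and on an upper bound for $\|z(t_0)\|_1$, but not otherwise on $t_0$ and $t_1$.
\end{proposition}

\begin{proof}
We first verify Kato's inequality \cite{Ka} in our setting. Let $A=\mu/J$ and $\beta(z)=\sqrt{z^2+\eps^2}$. Since $G=Az$, equation (\ref{EQZ}) gives
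$$
\partial_t\beta(z)-\partial_y(\beta'(z)G_y)=g\beta'(z)-A\beta''(z)z_y^2-A_yz_y\,z\beta''(z).
$$
As $\eps\to0$, $z\beta''(z)$ tends to zero pointwise and boundedly, so the last term tends to zero in $L^1_{\rm loc}$. Also $\beta'(z)G_y\to|G|_y$ in $L^2_{\rm loc}$. Hence $\nu=g\operatorname{sgn}z-\mathfrak m$, where $\mathfrak m$ is a nonnegative distribution, that is, a measure.

Denote $\Gamma=\int_{t_0}^{t_1}\int_0^1|\theta_t|\mu^{-1}dydt<\infty$. Integrating over a period, we find
\begin{equation}\label{L1a}
\sup_{t_0\le t\le t_1}\|z\|_1+|\nu|\big([0,2]\times(t_0,t_1)\big)\le C(1+\Gamma).
\end{equation}
The periodic function $F(y)=\int_{t_0}^{t_1}|G|dt$ satisfies
$$
F''=|z|(t_1)-|z|(t_0)-\nu(\,\cdot\times(t_0,t_1)),
$$
so that $\|F'\|_\infty\le C(1+\Gamma)$. At a point where $\theta(y,t_1)\le E_0$, Corollary \ref{CorMon} gives $F(y)\le C$. Therefore
\begin{equation}\label{L1b}
\|F\|_\infty\le C(1+\Gamma).
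\end{equation}

To bound $\Gamma$, write $|\theta_t|=\theta_t+2(\theta_t)_-$. The integral of $\theta_t/\mu=\partial_t\int_{\underline\theta}^\theta d\xi/\mu(\xi)$ is at most $E_0/\underline\mu$. Let $N\ge1$. By (\ref{COOL}), $(\theta_t)_-/\mu$ is at most $CN^2$ where $\theta\le N$, and at most $R\theta|G|/\mu(N)^2$ where $\theta>N$. Using Corollary \ref{CorMon} and (\ref{L1b}), we obtain
$$
\Gamma\le CN^2+\frac C{\mu(N)^2}\int_0^1\theta(y,t_1)F(y)dy\le CN^2+\frac{C(1+\Gamma)}{\mu(N)^2}.
$$
Taking $N$ large gives $\Gamma\le C$. The conclusion follows from (\ref{L1a}) and (\ref{L1b}).
\end{proof}

In the rest of this section, we assume by contradiction that $T:=\Tm<\infty$, and we allow $c$ and $C$ to depend on $T$. Proposition \ref{PropL1} then holds on the whole interval $(0,T)$. Define
$$
Q(y,t)=1+\int_0^tG^2(y,\tau)d\tau,\qquad 0\le t\le T.
$$
The value $Q(y,T)$ may be infinite. In the shear problem of \cite{DH,Tz}, this time integral determines the temperature. Here we have the following substitute.

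\begin{corollary}\label{CorQ}
For $t<T$, one has
$$
J\le C\theta^{1-\delta},\qquad cQ\le\theta\mu\le CJQ.
$$
\end{corollary}

\begin{proof}
We use Corollary \ref{CorMon} and $\int_0^T|G|dt\le C$. By (\ref{Z}), $J_t\le C|G|J+C\theta^{1-\delta}$, and the Gronwall inequality gives the bound on $J$. The inequality $cQ\le\theta\mu$ is contained in Corollary \ref{CorMon}. Finally, integrating $\mu\theta_t=JG^2+R\theta G$ in time and using (\ref{MU}), we get $\theta\mu\le CJQ+C\theta$. The last term is at most $\frac12\theta\mu+C$, because $\mu(\xi)\to\infty$ as $\xi\to\infty$, and $JQ\ge c$.
\end{proof}

\subsection{Cold particles}
In this subsection, we fix $y_0\in[0,1]$ with $Q(y_0,T)<\infty$ and write $B_r=(y_0-r,y_0+r)$. We first show that this information on a single particle controls the temperature around it at every scale.

\begin{proposition}\label{PropMor}
There is a constant $C_0$, depending on $Q(y_0,T)$, such that
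$$
\sup_{0\le t<T}\int_{B_r}\theta\,dy\le C_0r,\qquad \int_0^T\left(\int_{B_r}|z|dy\right)^2dt\le C_0r^2,
$$
for all $r\in(0,1]$.
\end{proposition}

\begin{proof}
In this proof, integrals in $y$ are taken over $\mathbb R$. Let $\psi=\psi_r=e^{-|y-y_0|/r}$. Fix $t_1<T$, and set
$$
H=1+\sup_{0<r\le1}\frac1r\int\psi_r\theta(y,t_1)dy<\infty,
$$
$$
M(t)=\int\psi|z|dy,\qquad S(t)=\int\psi|G|dy.
$$
The constants below do not depend on $r$ or $t_1$. By Proposition \ref{PropL1}, $M\le C$ and $\int_0^TS\,dt\le Cr$.

Since $J\le C\theta$, Corollary \ref{CorMon} and the H\"older inequality give, for $t\le t_1$,
\begin{equation}\label{M1}
\int\psi\frac{J+\theta}\mu dy\le C\int\psi\theta^{1-\delta}dy\le CH^{1-\delta}r.
\end{equation}
From $0\le zG=\theta_t-R\theta G/\mu$ and $\int_0^T|G|dt\le C$, we also obtain
$$
\int_0^{t_1}\!\!\int\psi zG\,dydt\le C\int\psi\theta(y,t_1)dy\le CHr.
$$
As $z^2=zG\cdot J/\mu$, the last two estimates and the Cauchy--Schwarz inequality yield
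\begin{equation}\label{M2}
\int_0^{t_1}M^2dt\le CH^{2-\delta}r^2.
\end{equation}

Next, we test $|z|_t=|G|_{yy}+\nu$ with $\psi$. The second derivative of $\psi$ is $r^{-2}\psi$ minus a point mass $2/r$ at $y_0$. Hence
$$
M(t)-M(0)=\int_0^t\left(\frac S{r^2}-\frac2r|G(y_0,\tau)|\right)d\tau+\int_{\mathbb R\times(0,t)}\psi\,d\nu .
$$
The last term has total variation at most $C$, by periodicity and Proposition \ref{PropL1}. Since $M$ is continuous and bounded, the chain rule for $M^2$ and (\ref{M2}) give
\begin{equation}\label{M3}
\frac1{r^2}\int_0^{t_1}MS\,dt\le C+\frac2r\int_0^{t_1}M|G(y_0,t)|dt\le CQ(y_0,T)^{\frac12}H^{1-\frac\delta2}.
\end{equation}

The left side of (\ref{M3}) controls the flux of energy into $B_r$. Indeed, let $\bar v(t)=\int\psi^2v\,dy/\int\psi^2dy$. By (\ref{EQ}),
\begin{equation}\label{M4}
\frac d{dt}\int\psi^2\left(\theta+\frac{(v-\bar v)^2}2\right)dy=-\int(\psi^2)_yG(v-\bar v)dy.
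\end{equation}
Since $\psi\ge\psi(y)$ between $y_0$ and $y$, we have $\psi(y)|v(y)-v(y_0)|\le\int\psi|v_y|d\xi$. Averaging gives $|\bar v-v(y_0)|\le2\int\psi|v_y|d\xi$. Thus, by (\ref{Z}) and (\ref{M1}),
$$
\psi|v-\bar v|\le3\int\psi|v_y|d\xi\le C(M+H^{1-\delta}r).
$$
The right side of (\ref{M4}) is therefore at most $Cr^{-1}S(M+H^{1-\delta}r)$. We integrate in time, use (\ref{M3}), and note that $\psi_r^2=\psi_{r/2}$. This gives
$$
\frac1r\int\psi_{r/2}\theta(y,t_1)dy\le CQ(y_0,T)^{\frac12}H^{1-\frac\delta2},\qquad 0<r\le1.
$$
The radii in $[\frac12,1]$ in the definition of $H$ are controlled by $E_0$. Consequently $H\le CQ(y_0,T)^{1/2}H^{1-\delta/2}$, so $H$ is bounded independently of $t_1$. This and (\ref{M2}) prove the proposition.
\end{proof}

We can now rule out concentration of $z$ at $y_0$.

\begin{proposition}\label{PropAtom}
The limit
$$
m:=\lim_{r\to0}\ \sup_{T-r<t<T}\int_{B_r}|z(y,t)|dy
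$$
is equal to zero.
\end{proposition}

\begin{proof}
The limit exists by monotonicity, and it is finite. Suppose that $m>0$.

By Corollary \ref{CorQ} and (\ref{MU}), $Q^{1/n}\le C\theta$ for some $n\ge1$. Proposition \ref{PropMor} and monotone convergence give $\int_{B_r}Q(y,T)^{1/n}dy\le CC_0r$. Hence there is a constant $C_1$ such that
\begin{equation}\label{A1}
Q(y_0-r,T)+Q(y_0+r,T)\le C_1
\end{equation}
for a sequence of radii $r$ tending to zero. Given $\eps>0$, we choose such an $r<\min\{1,T\}$ so small that
$$
\sup_{T-r<t<T}\int_{B_r}|z|dy\le m+\eps,\qquad\int_{T-r}^T\int_{B_r}|g|\,dydt\le\eps.
$$
Define
$$
f(t)=|G(y_0-r,t)|+|G(y_0+r,t)|,\qquad \mathcal N(t)=\int_{B_r}(r-|y-y_0|)|z|dy.
$$
By (\ref{A1}), $\int_0^Tf^2dt\le2C_1$. Testing $|z|_t\le|G|_{yy}+|g|$ with $(r-|y-y_0|)_+$ gives
$$
\mathcal N(t')-\mathcal N(t)\le\int_t^{t'}f\,dt''+\eps r,\qquad T-r<t<t'<T.
$$
By the definition of $m$, $\limsup_{t'\to T}\mathcal N(t')\ge mr$. Therefore
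\begin{equation}\label{A2}
\int_t^Tf\,dt'\ge mr-\mathcal N(t)-\eps r,\qquad T-r<t<T.
\end{equation}

Put $b=\min\{1,m/(2\sqrt{C_0})\}$. For $\tau\in(0,r^2]$, let $h=b\sqrt\tau\le r$. By Proposition \ref{PropMor}, there is a time $t\in(T-\tau,T)$ at which
$$
\int_{B_h}|z|dy\le\left(\frac{C_0h^2}\tau\right)^{\frac12}\le\frac m2 .
$$
Since $(r-|y-y_0|)_+\le(r-h)\mathbf 1_{B_r}+h\mathbf 1_{B_h}$, at this time
$$
\mathcal N(t)\le(r-h)(m+\eps)+\frac{hm}2.
$$
Substituting into (\ref{A2}), we get
$$
\int_{T-\tau}^Tf\,dt\ge\frac{bm}2\sqrt\tau-2\eps r\ge\frac{bm}4\sqrt\tau,\qquad\mbox{if }\ \frac{8\eps r}{bm}\le\sqrt\tau\le r.
$$
The Hardy inequality now yields
$$
8C_1\ge\int_0^T\left(\frac1\tau\int_{T-\tau}^Tf\,dt\right)^2d\tau\ge\frac{b^2m^2}8\log\frac{bm}{8\eps}.
$$
Since $C_1$, $b$, and $m$ do not depend on $\eps$, this is false for small $\eps$.
\end{proof}

\subsection{The estimate on the effective viscous flux}

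\begin{proposition}\label{PropG}
The functions
$$
X(t)=\int_0^1\frac{JG^2}\mu dy,\qquad Y(t)=\int_0^t\|G_y\|_2^2d\tau,
$$
and $\|Q(\cdot,t)\|_\infty$ are bounded on $[0,T)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy inequality.} We test (\ref{EQZ}) with $G$ over a period. This is justified by mollification in time, since $g$ and $(J/\mu)_t$ are locally in $L^2_tL^\infty$. We obtain
\begin{equation}\label{G0}
\frac12X'+\|G_y\|_2^2=\int_0^1\left[gG-\frac{G^2}2\left(\frac J\mu\right)_t\right]dy.
\end{equation}
By $\theta_t=Gv_y$ and (\ref{COMP}), the integrand is at most $CG^2|v_y|(\mu^{-1}+|z|\theta^{-1})$. As $|v_y|\le|z|+R\theta/\mu$, it follows that
\begin{equation}\label{G1}
X(t)+Y(t)\le C+C\int_0^t\!\!\int_0^1\left(\frac{G^2z^2}\theta+\frac{\theta G^2}{\mu^2}\right)dyd\tau .
\end{equation}

\emph{Step 2: a Hardy inequality.} Since $Q_t=G^2$,
$$
\left(\frac{Q_y^2}Q\right)_t=\frac{4GG_yQ_y}Q-\frac{G^2Q_y^2}{Q^2}\le8G_y^2-\frac{G^2Q_y^2}{2Q^2}.
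$$
Therefore
\begin{equation}\label{G2}
\int_0^1\frac{Q_y^2}Qdy+\frac12\int_0^t\!\!\int_0^1\frac{G^2Q_y^2}{Q^2}dyd\tau\le8Y(t).
\end{equation}
In particular, $\|(\sqrt Q)_y\|_2^2\le2Y$. At a point where $\theta\le E_0$, we have $Q\le C$. Hence
\begin{equation}\label{G3}
\|Q(\cdot,t)\|_\infty\le C(1+Y(t)).
\end{equation}

\emph{Step 3: a weight depending only on $Q$.} We have no control of $J_y$ or $\theta_y$, so we compare the coefficients with functions of $Q$. Define $\Theta\geq c$ and $W$ by
$$
\Theta\mu(\Theta)=Q,\qquad W=\Theta^\delta\mu(\Theta).
$$
By Corollary \ref{CorQ} and (\ref{MU}), $\Theta\le C\theta$, and
$$
W\le C\theta^\delta\mu\le C\frac{\theta\mu}J,\qquad \frac\mu J\le C\frac Q\theta\le C\mu(\Theta)=C\Theta^{-\delta}W.
$$
Since $G^3z=JG^4/\mu\ge0$, these inequalities imply
\begin{equation}\label{G4}
\frac{G^2z^2}\theta+\frac{\Theta^\delta G^4}{W^2}\le C\frac{G^3z}W.
\end{equation}
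Moreover,
\begin{equation}\label{G5}
\frac{|W_y|}W=\frac{\delta+\alpha(\Theta)}{1+\alpha(\Theta)}\frac{|Q_y|}Q\le\frac{|Q_y|}Q.
\end{equation}
By (\ref{MU}), $\Theta^\delta\ge cQ^\sigma$ for some $\sigma\in(0,1)$. So (\ref{G3}) gives
\begin{equation}\label{G6}
\int_0^t\frac{G^2}{\Theta^{\delta}}d\tau\le C\int_0^t\frac{Q_t}{Q^{\sigma}}d\tau\le C(1+Y(t))^{1-\sigma},
\end{equation}
for every $y$. Since $(\theta/\mu^2)(y,\tau)\le C\theta(y,t)\Theta^{-\delta}(y,\tau)$ for $\tau\le t$, and $\|\theta\|_1\le E_0$, we deduce
\begin{equation}\label{G7}
\int_0^t\!\!\int_0^1\frac{\theta G^2}{\mu^2}dyd\tau\le C(1+Y(t))^{1-\sigma}.
\end{equation}

\emph{Step 4: the quartic term.} Let $\eps>0$. We claim that there are $r\in(0,1)$ and $t_0<T$ such that
\begin{equation}\label{G8}
\int_{y-r}^{y+r}|z(\xi,t)|d\xi\le\eps\,\Theta(y,t)^{\frac\delta2},\qquad y\in[0,1],\ t\in[t_0,T).
\end{equation}
By compactness, it suffices to prove this for $y$ near a given $y_0\in[0,1]$. If $Q(y_0,T)<\infty$, it follows from Proposition \ref{PropAtom} and $\Theta\ge c$. If $Q(y_0,T)=\infty$, then $\Theta(y_0,t_0)$ is as large as we wish for $t_0$ close to $T$. Since $\Theta$ is continuous in $y$ and nondecreasing in $t$, it remains large for $y$ near $y_0$ and all $t\ge t_0$. The left side of (\ref{G8}) is bounded by Proposition \ref{PropL1}, so the claim holds in this case too.

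Decompose $z=U_y+\bar z$, where
$$
\bar z=\frac1{2r}\int_{y-r}^{y+r}z\,d\xi,\qquad U=\frac1{2r}\int_{-r}^r\int_{y+h}^yz\,d\xi dh.
$$
Then $|\bar z|\le C/r$, and $|U|\le\eps\Theta^{\delta/2}$ for $t\ge t_0$. Also $U=0$ at $y=0,1$, because $z$ is even about these points. Set
$$
\mathcal B(t)=\int_{t_0}^t\!\int_0^1\frac{G^3z}Wdyd\tau<\infty.
$$
We integrate by parts in the term containing $U_y$. Using (\ref{G5}), and then (\ref{G4}), (\ref{G2}), and (\ref{G6}), we find
\begin{align*}
\mathcal B&\le\int_{t_0}^t\!\int_0^1\frac{\Theta^{\delta/2}G^2}W\left(3\eps|G_y|+\eps\frac{|GQ_y|}Q+\frac Cr\frac{|G|}{\Theta^{\delta/2}}\right)dyd\tau\\
&\le C\mathcal B^{\frac12}\left(\eps Y^{\frac12}+r^{-1}(1+Y)^{\frac{1-\sigma}2}\right).
\end{align*}
Thus $\mathcal B\le C\eps^2Y+Cr^{-2}(1+Y)^{1-\sigma}$. The contribution of $(0,t_0)$ to (\ref{G1}) is finite. Combining (\ref{G1}), (\ref{G4}), and (\ref{G7}), we arrive at
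$$
X+Y\le C\eps^2Y+C_\eps(1+Y)^{1-\sigma}\qquad\mbox{on }[t_0,T),
$$
where $C$ does not depend on $\eps$. Choosing $\eps$ small bounds $X$ and $Y$, and then (\ref{G3}) bounds $Q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm} (i)}]
Suppose that $T=\Tm<\infty$. By Proposition \ref{PropG}, Corollary \ref{CorQ}, and Proposition \ref{PropLow}, $\theta\mu\le CJ\le C\theta$. Hence $\mu(\theta)$ is bounded, and $c\le J,\theta\le C$ on $[0,T)$. Proposition \ref{PropG} then gives
$$
\sup_{0\le t<T}\|v_y\|_2^2+\int_0^T(\|G\|_\infty^2+\|G_y\|_2^2)dt\le C.
$$
Differentiating $J_t=(JG+R\theta)/\mu$ and $\theta_t=GJ_t$ in $y$, we obtain
$$
|J_{yt}|+|\theta_{yt}|\le C(1+G^2)(|J_y|+|\theta_y|)+C(1+|G|)|G_y|.
$$
By the Gronwall inequality, $\|(J,v,\theta)\|_{H^1}$ is bounded on $[0,T)$. Proposition \ref{PropLocal} now extends the solution beyond $T$, a contradiction. Uniqueness is part of Proposition \ref{PropLocal}.
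\end{proof}

\section{Large time behavior}\label{SecLar}

In this section, $c$ and $C$ are again independent of time. Let $d(t)=\int_0^1v_y^2\theta^{-1}dy$. By Proposition \ref{PropLow}, $e^{s/\gamma}=J(\pi/R)^{1/\gamma}\ge cJ$. Therefore
\begin{equation}\label{D}
d\le CD,\qquad\int_0^\infty d(t)\,dt\le C,\qquad\|v\|_\infty\le\|v_y\|_1\le C\sqrt d.
\end{equation}
Define
$$
\Pi(t)=\frac{\int_0^1J\pi\mu^{-1}dy}{\int_0^1J\mu^{-1}dy},\qquad w=\frac{J(\pi-\Pi)}\mu,\qquad\tilde G=G+\Pi,
$$
and $Z(t)=\int_0^1J\tilde G^2\mu^{-1}dy$. By Propositions \ref{PropBasic} and \ref{PropLow}, both integrals in $\Pi$ lie between two positive constants, and $|w|\le C\theta/\mu$. The function $J\tilde G/\mu=v_y-w$ has zero mean. So $\tilde G$ vanishes somewhere, and
\begin{equation}\label{POI}
\|\tilde G\|_\infty\le\|G_y\|_2,\qquad Z\le C\|G_y\|_2^2.
\end{equation}

We first show that the estimate on $G$ becomes dissipative at late times. No uniform upper bound on $\theta$ is needed for this.

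\begin{proposition}\label{PropLate}
There is a time $t_1$ such that
\begin{equation}\label{LATE}
Z'+\|G_y\|_2^2\le Cd\qquad\mbox{on }(t_1,\infty).
\end{equation}
In particular, $\int_0^\infty\|G_y\|_2^2dt<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{T1}
\lim_{t\to\infty}\int_t^{t+1}\!\!\int_0^1\left(\frac{|\theta_t|}\mu+|w_t|\right)dyd\tau=0.
\end{equation}
By (\ref{D}) and (\ref{Z}), every unit time interval contains a time at which $\|z\|_1\le C$. Hence Proposition \ref{PropL1} gives $\sup_y\int_t^{t+1}|G|d\tau\le C$ for all $t$.

Let $N\ge1$. Where $\theta\le N$, we have $|\theta_t|\le C_N(s_t+\sqrt{s_t})$, so the contribution of this set tends to zero. Where $\theta>N$, we write $|\theta_t|=\theta_t+2(\theta_t)_-$ and use (\ref{COOL}). The integral of $|\theta_t|/\mu$ over this set is then at most $E_0/\mu(N)+C/\mu(N)^2$, as in the proof of Proposition \ref{PropL1}. Since $N$ is arbitrary, this proves (\ref{T1}) for the first term. By (\ref{COMP}) and $J\le C\theta$,
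$$
\left|\left(\frac J\mu\right)_t\right|+\left|\left(\frac\theta\mu\right)_t\right|\le C\left(|v_y|+\frac{|\theta_t|}\mu\right).
$$
Thus $|\Pi'|+\|w_t\|_1\le C(\sqrt d+\|\theta_t/\mu\|_1)$, and (\ref{T1}) follows.

\emph{Step 2.} The function $\varphi=\int_0^yw\,d\xi$ vanishes at $y=0,1$. Hence
$$
Z=\int_0^1\tilde G(v-\varphi)_ydy=-\frac d{dt}\int_0^1\left(\frac{v^2}2-v\varphi\right)dy-\int_0^1v\varphi_t\,dy.
$$
We integrate between a time in $(t-1,t)$ and a time in $(t+1,t+2)$ at which $d$ is small. Since $\|\varphi\|_\infty+\|v\|_1\le C$, it follows from (\ref{D}) and (\ref{T1}) that $\int_t^{t+1}Z\,d\tau\to0$ as $t\to\infty$.

Let $d_1=\int_0^1w^2\theta^{-1}dy$. From $v_y-w=J\tilde G/\mu$ and $J\le C\theta$, we get
$$
d_1\le2d+CZ,\qquad d\le2d_1+CZ.
$$
Also $|d_1'|\le C(\|w_t\|_1+\|\theta_t/\mu\|_1)$. So both the mean and the variation of $d_1$ on $(t,t+1)$ tend to zero. We conclude that
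\begin{equation}\label{T2}
\liminf_{t\to\infty}Z=0,\qquad d\le CZ+o(1)\quad\mbox{as }t\to\infty.
\end{equation}

\emph{Step 3.} As in (\ref{G0}), we have
$$
\frac12Z'+\|G_y\|_2^2=\int_0^1\left[g\tilde G+\left(\Pi\tilde G-\frac{\tilde G^2}2\right)\left(\frac J\mu\right)_t\right]dy.
$$
The term containing $\Pi'$ drops out, because $J\tilde G/\mu$ has zero mean. Here $|g|\le C(1+|\tilde G|)|v_y|$, and $|(J/\mu)_t|\le C(|v_y|+v_y^2/\theta)$ by (\ref{COMP}). By (\ref{D}) and (\ref{POI}),
$$
\frac12Z'+\|G_y\|_2^2\le C(\|G_y\|_2+\|G_y\|_2^2)(d+\sqrt d).
$$
So there is $\eps_0>0$ such that the inequality in (\ref{LATE}) holds whenever $d\le\eps_0$.

By (\ref{T2}), we can choose $t_1$ large with $Z(t_1)$ small. As long as $d\le\eps_0$ on $[t_1,t]$, we have $Z(t)\le Z(t_1)+C\int_{t_1}^\infty d(\tau)d\tau$. For a suitable $t_1$, (\ref{T2}) then gives $d(t)\le\eps_0/2$. By continuity, $d\le\eps_0$ on $[t_1,\infty)$, which proves (\ref{LATE}).
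\end{proof}

Put $P=RE_0$ and $\hat G=G+P$. By Proposition \ref{PropBasic},
$$
\int_0^1J\hat G\,dy=\int_0^1\mu v_y\,dy+\frac R2\|v\|_2^2.
$$
Since $\int_0^1J\,dy=1$ and $\|v\|_2^2\le C\sqrt d$, this gives
\begin{equation}\label{GH}
\|\hat G\|_\infty\le\|G_y\|_2+\|\mu v_y\|_1+C\sqrt d.
\end{equation}
We shall also use the equations
\begin{equation}\label{PS}
\pi_t=\frac{(G+\pi)(RG-\pi)}\mu,\qquad s_t=\frac{R(G+\pi)^2}{\mu\pi}.
\end{equation}

\begin{proposition}\label{PropUp}
On $[0,1]\times[0,\infty)$, one has $J,\theta\le C$.
\end{proposition}

\begin{proof}
By (\ref{PS}), $\mu\pi_t\le C\tilde G^2+C-\frac12\pi^2$. So $\pi_t\le C\|G_y\|_2^2$ whenever $\pi$ exceeds a fixed constant, and Proposition \ref{PropLate} gives $\pi\le C$. Consequently $J$, $\theta$, and $e^{s/\gamma}$ are comparable, uniformly in $(y,t)$. It follows that
$$
\theta(y,\tau)\le C\theta(y,t)\le C\theta_*(y),\qquad \tau\le t,
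$$
where $\theta_*=\lim_{t\to\infty}e^{s/\gamma}$ belongs to $L^1$ by (\ref{ENT}).

Fix $t$, and let $N=\|\theta(t)\|_\infty$. For every $y$,
$$
\int_0^t\mu^2v_y^2\,d\tau=\int_0^t\mu J\theta s_t\,d\tau\le C(\mu\theta^2)(y,t).
$$
By (\ref{GH}) and the Minkowski inequality, for any $\eps>0$,
\begin{equation}\label{U1}
\left(\int_0^t\|\hat G\|_\infty^2d\tau\right)^{\frac12}\le C+C\int_0^1(\theta\sqrt\mu)(y,t)dy\le C_\eps+\eps\sqrt{\mu(N)}.
\end{equation}
In the last step, we split off the set where $\theta_*$ is large and used $\theta_*\in L^1$.

The function $\mathcal V=\log(\theta+PJ)-s/\gamma$ is bounded. By the Young inequality,
$$
\mathcal V_t=\frac{\hat Gv_y}{\theta+PJ}-\frac{s_t}\gamma\le-\frac{s_t}{2\gamma}+C\frac{\hat G^2}\mu .
$$
Hence there is a constant $C_2$ such that
\begin{equation}\label{U2}
s(y,t)-s(y,\tau)\le C_2+C\int_\tau^t\frac{\hat G^2}\mu dt',\qquad\tau\le t.
\end{equation}
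Take $y$ with $\theta(y,t)=N$. If $s(y,t)-s(y,0)\le C_2+1$, then $N\le C$. Otherwise, choose $\tau$ with $s(y,t)-s(y,\tau)=C_2+1$. On $[\tau,t]$, we have $\theta\ge cN$, and so $\mu\ge c\mu(N)$. Then (\ref{U2}) and (\ref{U1}) give $\mu(N)\le C_\eps+C\eps^2\mu(N)$. Taking $\eps$ small, we get $N\le C$ in this case too. Finally, $J\le C\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm} (ii)}]
The bounds on $J$ and $\theta$ are those of Propositions \ref{PropLow} and \ref{PropUp}. Let
$$
\mathcal H=E_0^{1/\gamma}-\int_0^1e^{s/\gamma}dy=R^{-1/\gamma}\int_0^1J(P^{1/\gamma}-\pi^{1/\gamma})dy.
$$
Then $\mathcal H'=-D/\gamma\le-cd$. We have $\int_0^1J(P-\pi)dy=\frac R2\|v\|_2^2$. So Taylor's formula shows that $\mathcal H$ is comparable to $\|v\|_2^2+\|\pi-P\|_2^2$. Since $\pi-P=\mu v_y/J-\hat G$, estimates (\ref{D}), (\ref{POI}), and (\ref{GH}) give
$$
\mathcal H+Z+\|\hat G\|_\infty^2\le C(d+\|G_y\|_2^2).
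$$
By (\ref{LATE}), $(C_3\mathcal H+Z)'+d+\|G_y\|_2^2\le0$ on $(t_1,\infty)$, if $C_3$ is large. Therefore
\begin{equation}\label{DEC}
\mathcal H(t)+Z(t)+\int_t^\infty(\|G_y\|_2^2+\|\hat G\|_\infty^2)d\tau\le Ce^{-ct}.
\end{equation}
As $\Pi$ is a weighted mean of $\pi$, we have $\|w\|_2\le C\|\pi-P\|_2$. Hence $\|v_y\|_2^2\le C(Z+\mathcal H)\le Ce^{-ct}$.

We now regard $J$, $\theta$, and $\mu$ as functions of $(\pi,s)$. Let $a=(RP+\pi)/\mu\ge c$. Since $G+\pi=\hat G+\pi-P$, (\ref{PS}) gives
$$
|\pi_t+a(\pi-P)|\le C(|\hat G|+\hat G^2).
$$
By (\ref{DEC}), $\|\pi-P\|_\infty\le Ce^{-ct}$. Thus $q=\|\hat G\|_\infty+\|\pi-P\|_\infty$ satisfies $\int_t^\infty(q+q^2)d\tau\le Ce^{-ct}$. From (\ref{PS}) we also obtain $|s_t|\le Cq^2$ and
$$
|\pi_{yt}+a\pi_y|+|s_{yt}|\le C(q+q^2)(|\pi_y|+|s_y|)+C(1+q)|G_y|.
$$
The Gronwall inequality shows first that $\|\pi_y\|_2+\|s_y\|_2\le C$. The same inequalities then give
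$$
\|\pi_y(t)\|_2+\int_t^\infty\|s_t\|_{H^1}d\tau\le Ce^{-ct}.
$$
So $(\pi,s)$ converges exponentially in $H^1$ to a limit $(P,s_\infty)$. Hence $(J,\theta)$ converges exponentially in $H^1$ to a limit $(J_\infty,\theta_\infty)$ with $R\theta_\infty=PJ_\infty$, that is, $\theta_\infty=E_0J_\infty$.
\end{proof}

\section{Appendix: proof of Proposition \ref{PropLocal}}

We adapt the fixed point scheme of \cite{Li}. For $T\le1$, let $X_T=C([0,T];H^1_0)\cap L^2(0,T;H^2)$, with the norm
$$
\|f\|_{X_T}^2=\sup_{0\le t\le T}\|f_y\|_2^2+\int_0^T\|f_{yy}\|_2^2dt.
$$
Since $f_y$ has zero mean, $\|f_y\|_\infty^2\le2\|f_y\|_2\|f_{yy}\|_2$. Hence, for $f,h\in X_T$,
\begin{equation}\label{AP}
\begin{aligned}
\|f_y\|_{L^2(0,T;L^\infty)}+\|f_y\|_{L^1(0,T;H^1)}&\le CT^{\frac14}\|f\|_{X_T},\\
\|f_yh_y\|_{L^1(0,T;H^1)}&\le CT^{\frac14}\|f\|_{X_T}\|h\|_{X_T}.
\end{aligned}
\end{equation}
Below, $C$ depends only on $M_0$, $\gamma$, and $\mu$, while $C_M$ depends also on $M$.

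Fix a closed ball around $(J_0,\theta_0)$ in $H^1\times H^1$, with radius depending only on $M_0$, on which $J,\theta\ge(2M_0)^{-1}$. Since $\mu\in C^2$, the maps $(J,\theta)\mapsto A=\mu(\theta)/J$ and $(J,\theta)\mapsto\pi$ are bounded and Lipschitz from this ball into the algebra $H^1$.

Let $\|v\|_{X_T}\le M$. By (\ref{AP}) and Picard iteration, for $T$ small in terms of $M_0$ and $M$, the problem
$$
J_t=v_y,\qquad\theta_t=Av_y^2-\pi v_y,\qquad(J,\theta)|_{t=0}=(J_0,\theta_0)
$$
has a unique solution in $C([0,T];H^1)$, and it stays in the ball. For two such velocities $v_1$ and $v_2$, the corresponding solutions satisfy
\begin{equation}\label{AP2}
\sup_{0\le t\le T}\|(J_1-J_2,\theta_1-\theta_2)\|_{H^1}\le C_MT^{\frac14}\|v_1-v_2\|_{X_T}.
\end{equation}
Define $V=\mathscr F(v)$ as the solution to
$$
V_t-AV_{yy}=A_yv_y-\pi_y,\qquad V|_{y=0,1}=0,\qquad V|_{t=0}=v_0.
$$
Testing with $-V_{yy}$, in a Galerkin approximation by sine series, gives a unique $V\in X_T$ with $V_t\in L^2(0,T;L^2)$, and
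$$
\|V\|_{X_T}\le C\left(\|v_0'\|_2+\|A_yv_y-\pi_y\|_{L^2(0,T;L^2)}\right)\le C(1+T^{\frac14}M).
$$
The difference $V_1-V_2$ solves the same type of problem, with the coefficient $A_1$, zero data, and the right side
$$
(A_1-A_2)V_{2yy}+(A_1-A_2)_yv_{1y}+A_{2y}(v_1-v_2)_y-(\pi_1-\pi_2)_y.
$$
By (\ref{AP}) and (\ref{AP2}), $\|V_1-V_2\|_{X_T}\le C_MT^{\frac14}\|v_1-v_2\|_{X_T}$.

Thus, for any large $M$ and then small $T$, $\mathscr F$ is a contraction of the ball of radius $M$ in $X_T$. Its fixed point solves (\ref{EQ})--(\ref{IBC}). The regularity (\ref{REG}) follows from the equations, since $v_y\in L^4(0,T;L^\infty)\cap L^2(0,T;H^1)$. Any two solutions with the same data are fixed points in one such ball on a short time interval, so they coincide there. Repeating the argument gives uniqueness on their common interval of existence. \qed

\end{document}
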